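\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\newtheorem*{definition}{Definition}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Three measures of non-convexity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $X\subseteq\Rbb^d$, consider the graph that joins two points of $X$ whenever the segment between them leaves $X$. Let $\omega(X)$ be its clique number, let $\chi(X)$ be its chromatic number, and let $\gamma(X)$ be the least number of convex sets whose union is $X$.

We prove that $\gamma(X)$ is bounded by a function of $\omega(X)$ for closed sets $X\subseteq\Rbb^3$. This has been known in the plane since 1976, and it is false in $\Rbb^4$. We also prove that $\gamma(X)$ is bounded by a function of $\chi(X)$ for arbitrary sets $X\subseteq\Rbb^3$. These results answer two questions of Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr.

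On the way we show that if we fill any collection of the holes that $N$ closed convex sets leave in a convex subset of $\Rbb^3$, then the result is a union of at most $2^{O(2^N)}$ convex sets.
\end{abstract}

\section{Introduction}

Let $X\subseteq\Rbb^d$. The \emph{convexity number} $\gamma(X)$ is the least number of convex sets with union $X$. Two points of $X$ \emph{see each other} if the segment between them lies in $X$. The pairs that do not see each other are the edges of the \emph{invisibility graph} of $X$. We write $\chi(X)$ for the chromatic number of this graph and $\omega(X)$ for the supremum of the sizes of its cliques. A set with $\omega(X)<m$ is traditionally called \emph{$m$-convex}. Convex subsets of $X$ are independent in the invisibility graph, so
\[
\omega(X)\le\chi(X)\le\gamma(X).
\]
The basic question of the subject is whether these inequalities can be approximately reversed. In particular, is every closed $m$-convex set a union of a bounded number of convex sets?

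In the plane the answer is yes. Valentine~\cite{Valentine} settled the case $m=3$ in 1957, and Eggleston~\cite{Eggleston} showed that compact $m$-convex planar sets have finite convexity number. The first bound depending only on $m$ was found by Breen and Kay~\cite{BreenKay}. Perles and Shelah~\cite{PerlesShelah} made it polynomial, and Matou\v{s}ek and Valtr~\cite{MV} obtained $\gamma(X)\le18\omega(X)^3$ for closed planar sets. Closedness is needed here: a suitably punctured disc has $\omega=3$ and arbitrarily large $\gamma$~\cite{MV}. For general planar sets, Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr proved a bound in terms of the chromatic number.

\begin{theorem}[{\cite[Theorem 2]{CKKMSV}}]\label{thm:plane}
There is a function $g$ such that $\gamma(X)\le g(k)$ for every $X\subseteq\Rbb^2$ with $\chi(X)\le k<\infty$.
\end{theorem}

Both statements fail in high dimensions. A construction of Kojman, Perles and Shelah~\cite{KPS} gives closed star-shaped sets in $\Rbb^4$ with $\omega=2$ and arbitrarily large $\chi$; see also~\cite[Section 3]{CKKMSV}. In $\Rbb^5$ there are sets with $\chi=2$ and arbitrarily large $\gamma$~\cite[Theorem 4]{CKKMSV}.

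The published positive results that apply in dimension $3$ need, as far as we know, additional assumptions. For example, McKinney~\cite{McKinney} treated closed sets with $\chi=2$, and Breen~\cite{Breen} treated $m$-convex sets whose points of local non-convexity lie in a hyperplane. Cibulka et al.\ asked whether $\gamma$ is bounded in terms of $\chi$ in $\Rbb^3$~\cite[Problem 1(1)]{CKKMSV}. They also asked whether $\gamma$, or at least $\chi$, is bounded in terms of $\omega$ for closed star-shaped subsets of $\Rbb^3$~\cite[Problem 2]{CKKMSV}.

We answer both questions affirmatively. For the second one, the set need not be star-shaped.

\begin{theorem}\label{thm:closed}
There is a function $f$ such that every closed set $X\subseteq\Rbb^3$ with $\omega(X)\le w<\infty$ satisfies $\gamma(X)\le f(w)$.
\end{theorem}

\begin{theorem}\label{thm:general}
There is a function $f^*$ such that every set $X\subseteq\Rbb^3$ with $\chi(X)\le k<\infty$ satisfies $\gamma(X)\le f^*(k)$.
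\end{theorem}

Theorem~\ref{thm:closed} settles the last remaining dimension of the basic question.

\begin{corollary}
The convexity number of closed subsets of $\Rbb^d$ is bounded by a function of their clique number if and only if $d\le3$.
\end{corollary}

As explained in~\cite[Section 3]{CKKMSV}, the steps of the planar proof have no evident analogues in space. We take a different route, whose main step is the following theorem.

\begin{theorem}\label{thm:filling}
There is an absolute constant $c_0$ with the following property. Let $K\subseteq\Rbb^3$ be convex and let $Y$ be a union of $N$ closed convex sets. If $X$ is the union of $K\cap Y$ and of any collection of components of $K\setminus Y$, then
\[
\gamma(X)\le N+c_0^{\,2^N-1}.
\]
\end{theorem}

The number of components of $K\setminus Y$ is not bounded in terms of $N$, and it may be infinite.

In Section~\ref{sec:coloring} we show that a class of graphs defined by points and halfspaces in $\Rbb^3$ has chromatic number bounded in terms of the clique number. This relies on recent theorems of Abrishami et al.~\cite{Abrishami} and of Davies~\cite{Davies}. In Section~\ref{sec:filling} we use these colorings to trivialize cohomology classes on convex pieces, which gives Theorem~\ref{thm:filling}. In Section~\ref{sec:closed} we color the tangent planes of a closed set, and thereby build the set by a bounded number of applications of Theorem~\ref{thm:filling}. Theorem~\ref{thm:general} is deduced in Section~\ref{sec:general}.

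Halfspaces are open unless we say otherwise. A \emph{lower halfspace} is the set of points below a non-vertical plane. We often use the fact that a halfspace meeting $\conv S$ contains a point of $S$. We write $[n]$ for $\{1,\dots,n\}$.

\section{Coloring graphs defined by halfspaces}\label{sec:coloring}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:biclique}
For every $w$ there is a number $\beta(w)$ with the following property. Let $G$ be a possibly infinite graph with vertex set $V\subseteq\Rbb^3$ and clique number at most $w$. Suppose that for every edge $xy$ there are a halfspace $H$ and a partition $V\cap H=V_1\cup V_2$ such that $x\in V_1$, $y\in V_2$, and every vertex of $V_1$ is adjacent to every vertex of $V_2$. Then $G$ has a proper coloring with $\beta(w)$ colors.
\end{theorem}

We derive it from a statement about finite graphs.

\begin{definition}
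A finite graph is a \emph{cap graph} if its vertices can be placed at distinct points of $\Rbb^3$ so that every edge $e=uv$ lies in a lower halfspace $H_e$ in which every vertex is adjacent to $u$ or to $v$.
\end{definition}

The class of cap graphs is \emph{hereditary}, that is, closed under taking induced subgraphs. By lowering the halfspaces slightly and then perturbing the points, we may assume that the vertical projections of the vertices are in general position. The projection then gives a straight-line \emph{drawing} of the graph in the plane.

\begin{observation}\label{obs:cross}
Let $e$ be an edge of a cap graph and let $S$ be a set of vertices. If the projections of $e$ and $\conv S$ intersect, then $H_e$ contains a vertex of $S$, or every lower halfspace containing $S$ contains an end of $e$.

In particular, if two edges intersect in the drawing, then an end of one is adjacent to an end of the other.
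\end{observation}

\begin{proof}
Take $x\in e$ and $y\in\conv S$ on one vertical line. If $y$ is not above $x$, then $y\in H_e$. Otherwise $x$ lies in every lower halfspace containing $S$. For the last statement, let $S$ be the set of ends of the second edge.
\end{proof}

\subsection{Burling graphs and asymptotic dimension}

Burling's graphs $G_1,G_2,\dots$~\cite{Burling} are defined together with families of nonempty vertex sets called \emph{probes}. The graph $G_1$ has one vertex, which forms its only probe. To construct $G_{k+1}$, start with $G_k$, and for each of its probes $S$ add a disjoint copy $G^S$ of $G_k$. For each probe $Q$ of $G^S$, add a vertex $v_{S,Q}$ with neighborhood $Q$. The probes of $G_{k+1}$ are the sets $S\cup Q$ and $S\cup\{v_{S,Q}\}$.

A class of graphs has \emph{asymptotic dimension} at most $d$ if there is a function $D$ such that, for every $\delta$, the vertex set of every graph in the class has a partition with the following two properties. Any two vertices in one part are at distance at most $D(\delta)$. The parts can be colored with $d+1$ colors so that distinct parts of the same color are at distance greater than $\delta$.

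A \emph{string graph} is an intersection graph of path-connected subsets of the plane. We use the following two results on finite graphs.

\begin{theorem}[{Abrishami et al.~\cite[Theorem 1.4]{Abrishami}}]\label{thm:burling}
If a hereditary class of graphs has finite asymptotic dimension and does not contain all the graphs $G_k$, then the chromatic number of its members is bounded by a function of their clique number.
\end{theorem}

The theorem is stated in~\cite{Abrishami} for a sequence of graphs $B_k$. The graph $B_{k+1}$ arises from $G_k$ by adding, for every probe, a vertex with this probe as its neighborhood. So a hereditary class that omits $G_k$ also omits $B_{k+1}$.

\begin{theorem}[Davies~\cite{Davies}]\label{thm:string}
String graphs have asymptotic dimension at most $2$.
\end{theorem}

\begin{lemma}\label{lem:asdim}
Cap graphs have asymptotic dimension at most $2$.
\end{lemma}

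\begin{proof}
In the drawing of a cap graph $G$, assign to each vertex $v$ the union of $v$ and its incident edges. The intersection graph $G'$ of these sets is a string graph containing $G$. By Observation~\ref{obs:cross}, vertices adjacent in $G'$ are at distance at most $3$ in $G$. Hence $\dist_{G'}\le\dist_G\le3\dist_{G'}$. The partitions given by Theorem~\ref{thm:string} for $G'$ therefore work for $G$, with $3D$ in place of $D$.
\end{proof}

\subsection{A forbidden graph}

Let $L=10n+20$. The graph $F_n$ consists of
\begin{itemize}
\item internally disjoint paths $\pi_i=u_{i,0}u_{i,1}\dots u_{i,L}$ for $i\in[n]$, with common ends $a=u_{i,0}$ and $b=u_{i,L}$,
\item further vertices $s_1,\dots,s_n$ and $t_1,\dots,t_n$, and
\item the edges $s_jt_i$, \ $t_iu_{i,10}$ and $s_ju_{i,10j+10}$ for all $i,j\in[n]$.
\end{itemize}

\begin{lemma}\label{lem:Fburling}
For every $n$, the graph $F_n$ is an induced subgraph of some $G_k$.
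\end{lemma}

\begin{proof}
Call a graph $G$ with a list of vertex sets $Q_1,\dots,Q_r$ \emph{admissible} if $G$ is an induced subgraph of some $G_k$ and $Q_i=S_i\cap V(G)$ for distinct probes $S_1,\dots,S_r$. Admissibility is preserved by deleting a set from the list, and by the following two operations.
\begin{enumerate}
\item[(O1)] Add an isolated vertex to $G$ and to every set of the list.
\item[(O2)] Add a vertex $v$ whose neighborhood is one of the sets $Q_i$, and append $\{v\}$ to the list.
\end{enumerate}
Indeed, regard $G$ as a subgraph of one copy $G^S$ in $G_{k+1}$, and use the probes $S\cup S_1,\dots,S\cup S_r$. For (O1), add any vertex of $S$. For (O2), add the vertex $v=v_{S,S_i}$ and the probe $S\cup\{v\}$.

Start with the empty graph and $n$ empty sets, one \emph{current} set for each $i\in[n]$. Add $a$ by (O1). Now perform rounds $r=1,\dots,L-1$. In round $r$, for every $i$, create $u_{i,r}$ by applying (O2) to the current set of $i$. Make $\{u_{i,r}\}$ the current set and delete the previous one. We modify this process in three places.
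\begin{itemize}
\item In round $11$, the set $\{u_{i,10}\}$ is not deleted. It stays in the list as a \emph{spare} set.
\item Just before round $10j+10$, where $j\in[n]$, we add $s_j$ by (O1).
\item Just before round $L-1$, the spare sets have become $\{u_{i,10},s_1,\dots,s_n\}$. We create the vertices $t_i$ by applying (O2) to them, and then we add $b$ by (O1).
\end{itemize}
The resulting graph is $F_n$.
\end{proof}

\begin{lemma}\label{lem:Fnotcap}
For sufficiently large $n$, the graph $F_n$ is not a cap graph.
\end{lemma}

\begin{proof}
Suppose that it is. We identify edges and paths with their images in the drawing. Write $e_{i,r}=u_{i,r-1}u_{i,r}$. Observation~\ref{obs:cross} gives the following.
\begin{itemize}
\item The edges $e_{i,r}$ and $e_{i,r'}$ can meet only if $|r-r'|\le2$.
\item For $i\ne i'$, the edges $e_{i,r}$ and $e_{i',r'}$ can meet only if $r,r'\le2$ or $r,r'\ge L-1$.
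\item The edge $t_iu_{i,10}$ can meet $e_{i',r}$ only if $i'=i$ and $9\le r\le12$.
\end{itemize}
Given a four-element set $I\subseteq[n]$, let $A$ be the union of the first two edges of the paths $\pi_i$, $i\in I$, and let $B$ be the union of their last two edges. The sets $A$ and $B$ are connected and disjoint. For distinct $i,i'\in I$, let $E(i,i')$ consist of the edges forming $A$ and $B$ and of all edges of the two paths $\pi_l$ with $l\in I\setminus\{i,i'\}$. No end of an edge of $E(i,i')$ is adjacent to $t_i$, to $t_{i'}$, or to any $t_l$ with $l\notin I$. Call $i$ and $i'$ \emph{linked} if some curve in the plane joins $t_i$ to $t_{i'}$ and avoids all edges of $E(i,i')$.

\medskip
\emph{Step 1: every $I$ contains two indices that are not linked.}

The sets $e_{i,3}\cup\dots\cup e_{i,L-2}$, $i\in I$, are pairwise disjoint. Each contains a simple arc $\alpha_i$ from $A$ to $B$ whose interior avoids $A\cup B$. Let $M_i$ be the union of $e_{i,5},\dots,e_{i,L-4}$ and $t_iu_{i,10}$. This set is path-connected, and it avoids $A$, $B$ and the other paths. It meets $\alpha_i$, for otherwise $\alpha_i$ would lie in one of the disjoint closed sets $e_{i,3}\cup e_{i,4}$ and $e_{i,L-3}\cup e_{i,L-2}$, of which the first avoids $B$ and the second avoids $A$.

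Subdivide the drawing at all crossings, and contract a spanning tree of $A$ and a spanning tree of $B$. The arcs $\alpha_i$ become four arcs in the plane with common ends and disjoint interiors. Two of them form a Jordan curve that separates the interiors of the other two, say $\alpha_i$ and $\alpha_{i'}$. If $i$ and $i'$ were linked, then the linking curve together with $M_i$ and $M_{i'}$ would join these interiors without meeting the Jordan curve.

\medskip
\emph{Step 2: for some $I$, every two indices are linked.}

Color each choice of indices $j<j'$ and $i<i'$ by recording, for each of the four edges between $\{s_j,s_{j'}\}$ and $\{t_i,t_{i'}\}$, which of these four vertices lie in its halfspace. By the product Ramsey theorem~\cite{GRS}, for large $n$ there are five vertices $s_j$ and five vertices $t_i$ on which all choices have the same color. From now on we use only these ten of the vertices $s_j$ and $t_i$.

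As $K_{5,5}$ is not planar, two of its edges $st$ and $s't'$ with four distinct ends cross. By Observation~\ref{obs:cross} and symmetry, we may assume that $H_{st}$ contains $t'$ or $s'$.

\smallskip
\emph{Case 1: $t'\in H_{st}$.} Since all choices have the same color, there are two distinct vertices $\sigma,\sigma'$ among the $s_j$, and a vertex $t^*$ that is the first or the last of the $t_i$, such that $H_{\sigma t^*}$ and $H_{\sigma't^*}$ both contain the other four vertices $t_i$. Let $I$ be the set of indices of these four vertices.

For distinct $i,i'\in I$, we claim that the projection of the segment $t_it_{i'}$ links $i$ and $i'$. Suppose that it meets an edge $e\in E(i,i')$. The halfspace $H_e$ contains neither $t_i$ nor $t_{i'}$. So by Observation~\ref{obs:cross}, each of $H_{\sigma t^*}$ and $H_{\sigma't^*}$ contains an end of $e$. No end of $e$ is adjacent to $t^*$. Hence $e$ has an end adjacent to $\sigma$ and an end adjacent to $\sigma'$. But no edge of the paths has this property.

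\smallskip
\emph{Case 2: $s'\in H_{st}$.} Now there is a four-element set $I$ such that $s'\in H_{st_i}$ for all $i\in I$. Fix distinct $i,i'\in I$. Let $D$ be the abstract disc obtained by gluing the triangles $ss't_i$ and $ss't_{i'}$ along $ss'$. The projection maps $D$ continuously to the plane.

Suppose that $e\in E(i,i')$ meets the projection of the triangle $ss't_i$. By Observation~\ref{obs:cross}, either $H_e$ contains $s$ or $s'$, or $H_{st_i}$ contains an end of $e$. In both cases $e$ has an end adjacent to $s$ or to $s'$. The same holds for the other triangle.

Let $Z\subseteq D$ be the preimage of the union of those edges of $E(i,i')$ that have an end adjacent to $s$. Define $Z'$ in the same way for $s'$. The list at the start of the proof shows that the closed sets $Z$ and $Z'$ are disjoint. By Observation~\ref{obs:cross}, $Z$ avoids the boundary arc $t_is't_{i'}$ of $D$, and $Z'$ avoids the boundary arc $t_ist_{i'}$. So $t_i$ and $t_{i'}$ are joined by a curve in $D\setminus Z$ and by a curve in $D\setminus Z'$. These two open subsets cover $D$, and $H_1(D)=0$. By the Mayer--Vietoris sequence, $t_i$ and $t_{i'}$ are joined by a curve in $D\setminus(Z\cup Z')$. The projection of this curve links $i$ and $i'$.

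\medskip
The two steps contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
By Lemmas~\ref{lem:asdim}, \ref{lem:Fburling} and~\ref{lem:Fnotcap}, Theorem~\ref{thm:burling} applies to cap graphs. Let $\beta_0(w)$ bound the chromatic number of cap graphs with clique number at most $w$.

The hypothesis of Theorem~\ref{thm:biclique} passes to induced subgraphs. So by the de Bruijn--Erd\H{o}s compactness theorem we may assume that $V$ is finite. For every edge, fix a halfspace and the corresponding complete bipartite subgraph. We can make the boundary of each halfspace non-vertical without changing its intersection with $V$. Let $G^-$ be the union of the complete bipartite subgraphs that come from lower halfspaces, and let $G^+$ be the union of the others. Then $G^-$ is a cap graph, and so is $G^+$ after a reflection. Since $G=G^-\cup G^+$, the product of two colorings shows that $\beta(w)=\beta_0(w)^2$ colors suffice.
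\end{proof}

\subsection{Bounding cliques}

To check the clique condition in Theorem~\ref{thm:biclique}, we will use a standard sampling argument in the style of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:clique}
Let $t\ge2$ and let $W\subset\Rbb^3$ be finite. If every two points of $W$ lie in a halfspace that contains at most $t$ points of $W$, then $|W|\le60t$.
\end{lemma}

\begin{proof}
Suppose that $|W|>60t$. Fix a halfspace for each pair, and choose six distinct points at random. For each of the $15$ chosen pairs, the probability that its halfspace contains another chosen point is at most $4(t-2)/(|W|-2)<1/15$. So there are six points such that the segment between any two of them avoids the convex hull of the other four.

By Radon's theorem, five of these points can be split into sets $S$ and $T$ with intersecting convex hulls and $|S|\le2$. If $|S|=1$, add the sixth point to $S$. This gives a contradiction.
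\end{proof}

\section{Proof of Theorem~\ref{thm:filling}}\label{sec:filling}

A choice of components of $K\setminus Y$ is a cohomology class of degree $0$. To use induction on $N$, we treat all degrees at once. We work with singular homology and cohomology with coefficients in $\Zbb_2$; see~\cite{Hatcher}. A class of degree $0$ is \emph{trivial} if it is a constant function, and a class of positive degree is \emph{trivial} if it is zero.

If $L$ is convex and $C$ is closed, then every cycle in $L\setminus C$ has positive distance from $C$. By subdividing and straightening, it is homologous in $L\setminus C$ to a cycle made of affine simplices.

Let $c_0=\beta(120)+2$.

\begin{lemma}\label{lem:one}
Let $K,C\subseteq\Rbb^3$ be convex, with $C$ closed, and let $\xi\in H^q(K\setminus C)$. Then $K$ is a union of at most $c_0$ convex sets $L$ such that $\xi$ is trivial on $L\setminus C$.
\end{lemma}

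\begin{proof}
If $C$ is empty, take $L=K$. Otherwise let $K\cap C$ be one of the sets, so that it remains to cover $K\setminus C$. Call a halfspace \emph{free} if it is disjoint from $C$. Every point or segment disjoint from $C$ lies in a free halfspace.

\medskip
\emph{Degree $q=0$.} For $i\in\Zbb_2$ let $L_i=\conv\xi^{-1}(i)$. If $u\in L_i\setminus C$, then a free halfspace containing $u$ also contains a point $x$ with $\xi(x)=i$. The segment $ux$ lies in $K\setminus C$, so $\xi(u)=i$.

\medskip
\emph{Degree $q=1$.} Represent $\xi$ by a cocycle. When the segment from $x$ to $y$ lies in $K\setminus C$, let $\kappa(x,y)$ be the value of the cocycle on it. For points $x,y,z\in K$ in a common free halfspace, the cocycle condition gives
\begin{equation}\label{eq:cocycle}
\kappa(x,y)+\kappa(y,z)+\kappa(x,z)=0.
\end{equation}
In particular, $\kappa(x,x)=0$ and $\kappa(x,y)=\kappa(y,x)$.

Let $G$ be the graph on $K\setminus C$ in which $x$ and $y$ are adjacent if $\kappa(x,y)$ is defined and equals $1$. For an edge $xy$, take a free halfspace $H$ containing it, and split $K\cap H$ into two parts according to the value of $\kappa(x,\cdot)$. By~\eqref{eq:cocycle}, two points of $K\cap H$ are adjacent exactly when they lie in different parts. Thus $H$ contains at most two points of any clique, and Lemma~\ref{lem:clique} bounds the clique number of $G$ by $120$. By Theorem~\ref{thm:biclique}, the graph $G$ has a proper coloring with $\beta(120)$ colors.

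Let $S$ be a color class and let $L=\conv S$. We show that $\xi$ vanishes on $L\setminus C$. Let $u\in L\setminus C$. Every free halfspace $H$ containing $u$ contains a point $x\in S$. Since $S$ is independent, \eqref{eq:cocycle} shows that $\kappa(u,x)$ does not depend on the choice of $x\in S\cap H$. Denote this value by $\varphi(u,H)$.

The free halfspaces containing $u$ are the sets $\{\lambda>0\}$, where $\lambda$ is an affine function with $\lambda(u)>0$ and $\lambda\le0$ on $C$. These functions form a convex set. The value $\varphi(u,\{\lambda>0\})$ is locally constant in $\lambda$, because the condition $\lambda(x)>0$ is open. Hence it depends only on $u$, and we write it as $\varphi(u)$.

If a segment $uu'$ lies in $L\setminus C$, choose a free halfspace containing it and a point $x\in S$ in this halfspace. Then
\[
\kappa(u,u')=\kappa(u,x)+\kappa(u',x)=\varphi(u)+\varphi(u').
\]
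So $\xi$ vanishes on every closed polygon in $L\setminus C$, and therefore on $H_1(L\setminus C)$. As the coefficients form a field, $\xi$ is zero on $L\setminus C$.

\medskip
\emph{Degree $q\ge2$.} Choose a plane through a point $o\in C$, and let $L$ be the intersection of $K$ with either of the two closed halfspaces it bounds. It suffices to show that $H_q(L\setminus C)=0$.

Every homology class is carried by a compact polyhedron $\Pi\subseteq L\setminus C$. Let $\Pi'$ be the union of $\Pi$ and the bounded components of $\Rbb^3\setminus\Pi$. Then $\Pi'\subseteq\conv\Pi\subseteq L$. The added components lie in the interior of $L$, so they do not contain $o$. Since $C$ is connected and avoids $\Pi$, it avoids $\Pi'$. The complement of the polyhedron $\Pi'$ is connected, so $H_q(\Pi')=0$ by Alexander duality. Thus the class is zero in $L\setminus C$.
\end{proof}

\begin{lemma}\label{lem:many}
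Let $K\subseteq\Rbb^3$ be convex, let $Y=C_1\cup\dots\cup C_N$ be a union of closed convex sets, and let $\xi\in H^q(K\setminus Y)$. Then $K$ is a union of at most $m_N=c_0^{\,2^N-1}$ convex sets $L$ such that $\xi$ is trivial on $L\setminus Y$.
\end{lemma}

\begin{proof}
We use induction on $N$, for all $K$ and $q$ simultaneously. The case $N=0$ is clear, and the case $N=1$ is Lemma~\ref{lem:one}. For $N\ge2$ let
\[
U=K\setminus(C_1\cup\dots\cup C_{N-1})\qquad\text{and}\qquad V=K\setminus C_N.
\]
These sets are open in $K$, and
\[
U\cap V=K\setminus Y,\qquad U\cup V=K\setminus\bigcup_{i<N}(C_i\cap C_N).
\]
Consider the exact Mayer--Vietoris sequence
\[
H^q(U)\oplus H^q(V)\longrightarrow H^q(U\cap V)\overset{\delta}{\longrightarrow}H^{q+1}(U\cup V).
\]
By induction, $K$ is a union of $m_{N-1}$ convex sets $L$ such that $\delta\xi$ vanishes on $L\cap(U\cup V)$. Fix one of them. By naturality and exactness of the sequence, the restriction of $\xi$ to $L\setminus Y$ is the sum of the restrictions of some classes $\xi_1\in H^q(L\cap U)$ and $\xi_2\in H^q(L\cap V)$.

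Cover $L$ by $m_{N-1}$ convex subsets that make $\xi_1$ trivial. Cover each of these by $c_0$ convex subsets that make $\xi_2$ trivial. All the resulting sets make $\xi$ trivial, and their total number is at most $c_0m_{N-1}^2=m_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Apply Lemma~\ref{lem:many} to the indicator function of $X$, regarded as an element of $H^0(K\setminus Y)$. Each of the resulting sets $L$ that meets $X\setminus Y$ is contained in $X$. These sets and the $N$ sets $K\cap C_i$ cover $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

Let $X\subseteq\Rbb^3$ be closed, with $\omega(X)\le w$. A \emph{flag} is a pair $(p,n)$ of a point $p\in X$ and a unit vector $n$ such that, for some $\rho>0$, the open ball with center $p+\rho n$ and radius $\rho$ avoids $X$. The \emph{cap} of this flag is the halfspace $\{x:\langle x-p,n\rangle>0\}$. Every segment from $p$ to a point of the cap enters the ball, so $p$ sees no point of the cap.

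\begin{lemma}\label{lem:flags}
Let $k=\beta(w)$. There are closed convex sets $K_1,\dots,K_k$ such that for every flag $(p,n)$, some $K_c$ contains $p$ and avoids the cap of $(p,n)$.
\end{lemma}

\begin{proof}
Join two flags by an edge if the point of one lies in the cap of the other. The points of a clique are distinct and do not see each other, so this graph has clique number at most $w$. We show that it is $k$-colorable. By compactness, it suffices to consider finitely many distinct flags $(p_i,n_i)$.

We perturb them to remove coincidences. For $\delta,\varepsilon>0$ put
\[
q_i=p_i+(\delta-\varepsilon\|p_i\|^2)\,n_i,\qquad
\nu_i=n_i+2\varepsilon p_i,\qquad
D_{ij}=\langle q_j-q_i,\nu_i\rangle.
\]
Let $j\ne i$. At $\varepsilon=0$ we have $D_{ij}=\langle p_j-p_i,n_i\rangle+\delta(\langle n_j,n_i\rangle-1)$. Fix a sufficiently small $\delta$. This expression is then positive if $p_j$ lies in the cap of $(p_i,n_i)$. Otherwise it is negative, unless $n_j=n_i$ and $\langle p_j-p_i,n_i\rangle=0$. In this last case $p_j\ne p_i$ and
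\[
D_{ij}=-\varepsilon\|p_j-p_i\|^2+O(\varepsilon^2).
\]
So for small $\varepsilon$, all $D_{ij}$ with $j\ne i$ are nonzero, and $D_{ij}>0$ exactly when $p_j$ lies in the cap of $(p_i,n_i)$. In particular, the points $q_i$ are distinct.

Place the $i$th flag at $q_i$. For small $\eta>0$, the halfspace $\{x:\langle x-q_i,\nu_i\rangle>-\eta\}$ contains precisely $q_i$ and the points $q_j$ with $D_{ij}>0$. These span a star with center $q_i$, and every edge belongs to one of these stars. Theorem~\ref{thm:biclique} now gives the $k$-coloring.

Fix a proper $k$-coloring of all flags. Let $K_c$ be the complement of the union of the caps of the flags of color $c$. This set is closed and convex, and it contains the point of every flag of color $c$.
\end{proof}

For $I\subseteq[k]$ let $K_I=\bigcap_{c\in I}K_c$, where $K_\emptyset=\Rbb^3$. The next proof uses the moving ball from the classical proof of Krasnosel'ski\u{\i}'s theorem on star-shaped sets~\cite{Kras}.

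\begin{lemma}\label{lem:local}
Let $x\in X\cap K_I$, and suppose that $x\notin K_c$ for all $c\notin I$. Then $X$ contains all points of $K_I$ that are sufficiently close to $x$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that the ball with center $x$ and radius $2r$ avoids every $K_c$ with $c\notin I$. Suppose that $y\in K_I\setminus X$ and $\|y-x\|<r$. Choose $\rho$ with $0<\rho<\dist(y,X)$; then $\rho<r$. Let $z$ be the first point on the segment from $y$ to $x$ with $\dist(z,X)=\rho$. Let $p$ be a point of $X$ nearest to $z$, and let $n=(z-p)/\rho$. Then $(p,n)$ is a flag.

All points between $y$ and $z$ are at distance at least $\rho$ from $p$. Hence $\langle y-z,n\rangle\ge0$, and so $\langle y-p,n\rangle\ge\rho$. Thus $y$ lies in the cap of $(p,n)$. By Lemma~\ref{lem:flags}, some $K_c$ contains $p$ but not $y$. Since $\|p-x\|<2r$, we have $c\in I$. This contradicts $y\in K_I$.
\end{proof}

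\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\Phi(N)=N+c_0^{\,2^N-1}$. Define $N_0=1$ and $N_j=\Phi(jN_{j-1})$ for $j\ge1$. We prove by induction on $j=k-|I|$ that $\gamma(X\cap K_I)\le N_j$. Let
\[
Y=\bigcup_{c\notin I}\bigl(X\cap K_{I\cup\{c\}}\bigr).
\]
The set $(X\cap K_I)\setminus Y$ is closed in $K_I\setminus Y$ because $X$ is closed. It is open in $K_I\setminus Y$ by Lemma~\ref{lem:local}. So $X\cap K_I$ is the union of $Y$ and of some components of $K_I\setminus Y$.

If $j=0$, then $Y$ is empty, and $X\cap K_I$ is either empty or equal to $K_I$. If $j\ge1$, then by induction $Y$ is a union of $jN_{j-1}$ convex sets. As $Y$ is closed, we may replace them by their closures. Theorem~\ref{thm:filling} gives $\gamma(X\cap K_I)\le N_j$.

Taking $I=\emptyset$, we obtain $\gamma(X)\le N_{\beta(w)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Throughout this section, $X\subseteq\Rbb^3$ satisfies $\chi(X)\le k$. Theorem~\ref{thm:closed} will cover the closure of $X$ by few convex sets. It then remains to control the points of these sets that are missing from $X$. We treat interior points and boundary points separately.

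\subsection{Missing interior points}

\begin{lemma}\label{lem:dense}
Let $R$ be a line, a plane or $\Rbb^3$. Let $U$ be a relatively open subset of $R$ such that $X\cap U$ is dense in $U$. Then $X\cap U\cap h$ is dense in $U\cap h$ for all but finitely many hyperplanes $h$ of $R$.
\end{lemma}

\begin{proof}
Suppose that there are $2^{k+1}$ exceptional hyperplanes $h_i$. Each has a nonempty relatively open subset $W_i\subseteq U\setminus X$. Choose a point $z_i\in W_i$ lying on none of the other hyperplanes. Repeatedly select one of the remaining indices $i$, and keep only the other indices whose points lie on the more populated side of $h_i$. After renumbering, we obtain $z_1,\dots,z_{k+1}$ such that for each $i$, all $z_j$ with $j>i$ lie strictly on one side of $h_i$.

Now choose points $x_{k+1},x_k,\dots,x_1\in X\cap U$, in this order. Take $x_j$ on the side of $h_j$ opposite to the points already chosen. Take it so close to $z_j$ that the segments from $x_j$ to these points cross $W_j$, and that $x_j$ is on the same side as $z_j$ of each $h_i$ with $i<j$. No two of these $k+1$ points see each other, a contradiction.
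\end{proof}

The next proof follows the shift graph construction of~\cite[Lemma 9]{CKKMSV}. The assumption on Lebesgue measure made there is replaced by Lemma~\ref{lem:dense}.

\begin{lemma}\label{lem:interior}
Let $U\subseteq\Rbb^3$ be an open set in which $X\cap U$ is dense. Then $U\setminus X$ can be covered by a number of planes that is bounded in terms of $k$.
\end{lemma}

\begin{proof}
It suffices to bound the size of a subset of $U\setminus X$ in general position. Indeed, every point of $U\setminus X$ lies in the affine hull of at most three points of a maximal such subset. By Ramsey's theorem, it is then enough to bound the length of a sequence $q_1,\dots,q_n\in U\setminus X$ in which all increasing quadruples have the same nonzero orientation. All tuples of indices below are increasing.

The points $q_{c+1},\dots,q_n$ lie on one side of the plane $q_aq_bq_c$. Let $h(a,b,c)$ be obtained by rotating this plane about the line $q_aq_b$ by a small nonzero angle, in such a direction that $q_c,\dots,q_n$ all lie strictly on one side. If all the angles are small enough, then
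\[
\ell(a,b,c,d)=h(a,b,c)\cap h(b,c,d)
\]
is a line through $q_b$ that is close to the line $q_bq_c$, and
\[
p(a,b,c,d,e)=h(a,b,c)\cap\ell(b,c,d,e)
\]
is a point of $U$ close to $q_c$.

We fix the planes $h(a,b,c)$ in order of decreasing $c$, so that for all $d$ and $e$,
\begin{enumerate}
\item[(i)] the points of $X$ are dense in $U\cap h(a,b,c)$,
\item[(ii)] the points of $X$ are dense in $U\cap\ell(a,b,c,d)$, and
\item[(iii)] $p(a,b,c,d,e)\in X$.
\end{enumerate}
When $h(a,b,c)$ is being chosen, $h(b,c,d)$ and $\ell(b,c,d,e)$ are already fixed and satisfy (i) and (ii). The plane $h(b,c,d)$ avoids $q_a$, and the line $\ell(b,c,d,e)$ avoids the line $q_aq_b$. So different angles give different lines in (ii) and different points in (iii). By Lemma~\ref{lem:dense}, applied in dimensions $3$, $2$ and $1$, only finitely many angles are excluded.

The points $p=p(a,b,c,d,e)$, $p'=p(b,c,d,e,f)$ and $q_c$ lie on the line $\ell(b,c,d,e)$. The point $p$ lies on $h(a,b,c)$. Since $p'$ is close to $q_d$, it lies on the same side of this plane as $q_c$, and farther from it. Hence $q_c$ is between $p$ and $p'$, and these two points do not see each other.

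A proper $k$-coloring of the invisibility graph therefore gives a $k$-coloring of the $5$-element subsets of $[n]$ in which no $6$-element set is monochromatic. By Ramsey's theorem, $n$ is bounded in terms of $k$.
\end{proof}

\subsection{Missing boundary points}

\begin{lemma}\label{lem:boundary}
Let $K\subseteq\Rbb^3$ be a convex set whose interior, possibly empty, is contained in $X$. Then $\gamma(X\cap K)$ is bounded in terms of $k$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:plane}, the intersection of $X$ with any plane is a union of $g=g(k)$ convex sets. By compactness, it suffices to color each finite set $P\subseteq X\cap K$ with a bounded number of colors so that the convex hull of each color class lies in $X$. If $P$ is coplanar, then $g$ colors suffice. Otherwise $Q=\conv P$ is a $3$-polytope whose interior lies in $X$.

For every facet $F$ of $Q$, partition $P\cap F$ into at most $g$ parts whose convex hulls lie in $X$. Join two points of $P$ by an edge if they lie in different parts for some facet. Each set $P\cap F$ is the intersection of $P$ with a halfspace. Separating one part from all the others, we see that the graph satisfies the halfspace condition of Theorem~\ref{thm:biclique}.

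Let $W$ be a clique, and consider its points in one part of a facet $F$. Any two of them lie in a second facet, and hence on a common side of the polygon $F$. So either there are at most three of them, or they all lie on one side of $F$. In the latter case they belong to different parts of the other facet containing this side, so there are at most $g$ of them. Thus $|W\cap F|\le t=g(g+3)$ for every $F$. By Lemma~\ref{lem:clique}, we have $|W|\le60t$.

Take a proper coloring with $\beta(60t)$ colors, and let $S$ be a color class. A point of $\conv S$ on the boundary of $Q$ lies in $\conv(S\cap F)$ for some facet $F$. The set $S\cap F$ is contained in one part, so this point belongs to $X$. Hence $\conv S\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\overline X$ be the closure of $X$. A segment that leaves $\overline X$ still does so after a small perturbation of its ends. Hence $\omega(\overline X)\le\omega(X)\le k$. By Theorem~\ref{thm:closed}, $\overline X$ is a union of $f(k)$ convex sets.

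Let $K$ be one of them and let $U$ be its interior. Then $X\cap U$ is dense in $U$. By Lemma~\ref{lem:interior}, a bounded number of planes cover $U\setminus X$. Intersecting $K$ with one closed side of each plane, in all possible ways, we cover $K$ by a bounded number of convex sets whose interiors lie in $X$. Lemma~\ref{lem:boundary} applies to each of them.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:biclique} and Lemma~\ref{lem:clique} both fail in $\Rbb^4$, for the same reason. Any two vertices of a $4$-dimensional cyclic polytope can be cut off from the remaining vertices by a halfspace, so every finite graph satisfies the halfspace condition there. The counterexample of Kojman, Perles and Shelah rests on this neighborliness as well. Our method therefore says nothing about the relation between $\gamma$ and $\chi$ in $\Rbb^4$, which is the second part of~\cite[Problem 1]{CKKMSV}.

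The functions $f$ and $f^*$ given by our proofs are enormous. The number $\beta(w)$ comes from Theorem~\ref{thm:burling}, and Section~\ref{sec:closed} iterates a doubly exponential function $\beta(w)$ times. For comparison, the closed planar examples of Matou\v{s}ek and Valtr~\cite{MV} show that $f$ must grow at least quadratically.

\begin{problem}
Is $\gamma(X)$ bounded by a polynomial in $\omega(X)$ for closed sets $X\subseteq\Rbb^3$?
\end{problem}

Natural first steps would be a direct proof of Theorem~\ref{thm:biclique} with a moderate bound, and a polynomial bound in Theorem~\ref{thm:filling}.

\end{document}
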